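\documentclass[reqno,a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of a uniform bound on almost colour-balanced perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colour the edges of $K_{2nk}$ with $k$ colours, using each equally often, and for a perfect matching $M$ let $f(M)$ be the sum over all colours of the distance between $n$ and the number of edges of $M$ of that colour. Hollom proved that some $M$ has $f(M)\leq 4^{k^2}$. We give a one-page proof, consisting of a double count and a greedy choice, which also yields $f(M)\leq 8k^8$.

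As a separate application of the same idea, we use Beck--Fiala rounding to obtain $f(M)=O(k)$, improving the bound $O(k^2)$ of Hogan, Scott, and Tsarev.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Call an edge-colouring \emph{colour-balanced} if its colour classes all have the same size. The search for colour-balanced perfect matchings in colour-balanced cliques grew out of a question of Caro, Hansberg, Lauri, and Zarb \cite{CHLZ} in zero-sum Ramsey theory. With two colours, such a matching always exists in $K_{4n}$, as was shown by Ehard, Mohr, and Rautenbach \cite{EMR} and by Kittipassorn and Sinsap \cite{KS}. With three colours it need not, by an example of Pardey and Rautenbach \cite{PR}. Given a colouring $c\colon E(K_{2nk})\to[k]=\{1,\dots,k\}$, they therefore considered the deviation
\[
    f(M)\coloneqq\sum_{i=1}^k\Bigl|\,\abs{c^{-1}(i)\cap M}-n\Bigr|
\]
of a perfect matching $M$, and predicted the following.

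\begin{conjecture}[{\cite[Conjecture 1]{PR}}]
\label{conj:PR}
Every colour-balanced $c\colon E(K_{2nk})\to[k]$ admits a perfect matching $M$ with $f(M)=O(k^2)$.
\end{conjecture}

Their own bound was $3k\sqrt{kn\log(2k)}$, which Hollom replaced by one independent of $n$.

\begin{theorem}[{\cite{Hollom}}]
\label{thm:hollom}
Let $n,k\geq1$. Every colour-balanced $c\colon E(K_{2nk})\to[k]$ admits a perfect matching $M$ with $f(M)\leq 4^{k^2}$.
\end{theorem}

Several proofs are now available. Hollom minimises the sum of the squared deviations, and finds an improving two-edge swap by clustering the colours and perturbing a vector into the kernel of an integer matrix. Banerjee and Hollom \cite{BH} extended this approach to $H$-factors. The shortest proof we know of is contained in earlier work of Alon \cite[Section 2]{Alon} on fair representation, which gives $f(M)\leq 2^{O(k)}$. Alon minimises the same quantity, and finds the improving swap using Carath\'eodory's theorem for cones, Cramer's rule, and Hadamard's inequality. (For $K_{n,n}$, a bound depending only on $k$ goes back to work of Berger, Lo, and Seymour from 2014, reported in \cite{OB}; we have not seen that argument.) Finally, Hogan, Scott, and Tsarev \cite{HST} proved Conjecture~\ref{conj:PR} by means of a linear relaxation, a necklace-splitting theorem, and a second moment argument.

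Our main purpose is to prove Theorem~\ref{thm:hollom} with none of these tools, in the following stronger form.

\begin{theorem}
\label{thm:main}
Let $n,k\geq1$. Every colour-balanced $c\colon E(K_{2nk})\to[k]$ admits a perfect matching $M$ with
\[
    f(M)\leq\min\bigl\{4^{k^2},\,8k^8\bigr\}.
\]
\end{theorem}

Like Alon and Hollom, we take an extremal matching and sum over its swaps; identity \eqref{eq:sum} below appears in \cite{Alon}. The work in their proofs lies in extracting a \emph{single} good swap from this sum. We avoid that step by performing a fixed fraction of the swaps of \emph{every} type at once, choosing them by the usual greedy procedure for rainbow matchings. This shrinks all the deviations by a common factor, up to rounding, and so we can work directly with $f$.

If the swaps are chosen with more care, then the same idea controls each colour to within an absolute constant, even when the colouring is not balanced.

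\begin{theorem}
\label{thm:constant}
Let $N,k\geq 1$. Every $c\colon E(K_{2N})\to[k]$ admits a perfect matching $M$ with
\[
    \biggl|\,\abs{c^{-1}(i)\cap M}-\frac{\abs{c^{-1}(i)}}{2N-1}\biggr|\leq 2^{17}\qquad\text{for all }i\in[k].
\]
In particular, if $N=nk$ and $c$ is colour-balanced, then $f(M)\leq 2^{17}k$.
\end{theorem}

This improves on Conjecture~\ref{conj:PR}, and is the perfect matching case of a conjecture of Alon \cite[Section 2]{Alon}.

The whole proof of Theorems~\ref{thm:hollom} and~\ref{thm:main} is in Section~\ref{sec:short}. Section~\ref{sec:constant} is needed only for Theorem~\ref{thm:constant}.

\section{A new proof of Theorem \ref{thm:hollom}}
\label{sec:short}

Let $D\coloneqq 2nk-1$, so that there are $nD$ edges of each colour. For a perfect matching $M$, let $m_i$ be its number of edges of colour $i$, and let $x(M)\coloneqq(m_1-n,\dots,m_k-n)$. Thus $f(M)=\norm{x(M)}_1$.

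A \emph{swap} $s$ removes two edges $uv,u'v'$ from $M$, and adds either $uu',vv'$ or $uv',vu'$. Its \emph{type} $d(s)\in\ZZ^k$ is the resulting change in $x(M)$, so $\norm{d(s)}_1\leq4$. Two swaps \emph{clash} if they remove a common edge; in particular, each swap clashes with itself. Swaps of which no two clash involve disjoint sets of vertices, so they can be performed together, and their effects on $x(M)$ add.

Each edge of $M$ is removed by exactly $2(nk-1)=D-1$ swaps, so each swap clashes with fewer than $2D$ swaps. Each edge outside $M$ is added by exactly one swap. Hence the $i$th entries of the types of all the swaps sum to $(nD-m_i)-(D-1)m_i=-D(m_i-n)$, that is,
\begin{equation}
\label{eq:sum}
    \sum_{s}d(s)=-D\,x(M).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $k=1$ then $f$ is zero, so let $k\geq2$. Take $M$ minimising $f(M)$. Let $d_1,\dots,d_t$ be the distinct types of its swaps, and let $S_j$ be the set of swaps of type $d_j$, numbered so that $\abs{S_1}\leq\dots\leq\abs{S_t}$. For $j=1,\dots,t$ in turn, choose
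\[
    r_j\coloneqq\biggl\lfloor\frac{\abs{S_j}}{2Dt}\biggr\rfloor
\]
swaps from $S_j$, one at a time, each clashing with no swap chosen before it. This is possible: whenever we need a swap from $S_j$, we have so far chosen fewer than $r_1+\dots+r_j\leq tr_j\leq\abs{S_j}/(2D)$ swaps, and these rule out fewer than $\abs{S_j}$ swaps.

Perform all the chosen swaps, obtaining a perfect matching $M'$ with $x(M')=x(M)+\sum_j r_jd_j$. By \eqref{eq:sum},
\[
    x(M)+\sum_{j=1}^t\frac{\abs{S_j}}{2Dt}\,d_j=\Bigl(1-\frac1{2t}\Bigr)x(M),
\]
and rounding the $t$ coefficients down to $r_1,\dots,r_t$ moves this vector by at most $4t$ in the $\ell_1$-norm. Therefore
\[
    f(M)\leq f(M')\leq\Bigl(1-\frac1{2t}\Bigr)f(M)+4t,
    \qquad\text{and so}\qquad f(M)\leq 8t^2.
\]

A type is determined by the colours of four edges, so $t\leq k^4$ and $f(M)\leq8k^8$. Its entries lie in $\{-2,\dots,2\}$ and sum to zero, so also $t\leq5^{k-1}$ and, as $k\geq 2$, we have $f(M)\leq 8\cdot25^{k-1}\leq2^{5k-2}\leq4^{k^2}$.
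\end{proof}

\section{Proof of Theorem \ref{thm:constant}}
\label{sec:constant}

Both the fraction $1/(2t)$ and the rounding error $4t$ above depend on $k$. We now replace them by absolute constants, measuring the error in the $\ell_\infty$-norm. We first pass to a representative set of swaps with few clashes, and then to a representative subset with none.

\subsection{Two rounding lemmas}

The first lemma is a standard form of the Beck--Fiala theorem \cite{BF}, whose proof we recall.

\begin{lemma}
\label{lem:BF}
Let $b>0$, let $v_1,\dots,v_m$ be real vectors with $\norm{v_j}_1\leq b$, and let $y\in[0,1]^m$. Then some $z\in\{0,1\}^m$ satisfies $\norm[\big]{\sum_j(z_j-y_j)v_j}_\infty\leq b$.
\end{lemma}

\begin{proof}
Start from $z=y$. While $J\coloneqq\{j: 0<z_j<1\}$ is non-empty, call a coordinate $i$ \emph{heavy} if $\sum_{j\in J}\abs{(v_j)_i}>b$. There are fewer than $\abs{J}$ heavy coordinates. We can therefore move $(z_j)_{j\in J}$ along a line, keeping the heavy coordinates of $\sum_jz_jv_j$ fixed, until some $z_j$ with $j\in J$ first reaches $0$ or $1$. Repeat until $J$ is empty. A coordinate of $\sum_jz_jv_j$ does not change while it is heavy, and its net change from the first moment at which it is not heavy is at most $b$.
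\end{proof}

For the second lemma we run the method of conditional expectations, rounding many variables at a time. The idea of treating one independent set at a time also appears in \cite{HST}. Put $\eps\coloneqq\frac1{11}\bigl(\frac{10}{11}\bigr)^{10}>\frac1{29}$.

\begin{lemma}
\label{lem:independent}
Let $G$ be a graph of maximum degree at most $10$, in which each vertex $s$ carries a vector $d(s)\in\RR^k$ with $\norm{d(s)}_1\leq4$. Then $G$ has an independent set $I$ with
\[
    \norm[\Big]{\sum_{s\in I}d(s)-\eps\sum_{s\in V(G)}d(s)}_\infty\leq4444.
\]
\end{lemma}

\begin{proof}
Form $G^+$ by attaching new leaves until every vertex of $G$ has degree exactly $10$. For $z\in[0,1]^{V(G^+)}$, define
\[
    \Phi(z)\coloneqq\sum_{s\in V(G)}d(s)\,z_s\prod_{u\,:\,su\in E(G^+)}(1-z_u).
\]
If every $z_u$ is $1/11$, then $\Phi(z)=\eps\sum_{s\in V(G)}d(s)$. If every $z_u$ is $0$ or $1$, then $\Phi(z)$ is the sum of $d(s)$ over an independent set of $G$.

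Each vertex of $G^+$ has at most $100$ others within distance two. So we may split $V(G^+)$ greedily into at most $101$ classes, none containing two vertices within distance two. Each summand of $\Phi$ then involves at most one variable from each class, and each variable occurs in at most $11$ summands. Thus, when the other variables are fixed in $[0,1]$, the function $\Phi$ is affine in the variables of any one class, with coefficient vectors of $\ell_1$-norm at most $44$. Starting with every $z_u$ equal to $1/11$, use Lemma~\ref{lem:BF} to round the classes to $0$ and $1$, one class after another. In total $\Phi$ moves by at most $101\cdot44=4444$ in the $\ell_\infty$-norm.
\end{proof}

\subsection{Choosing the swaps}

\begin{proof}[Proof of Theorem \ref{thm:constant}]
Now let $D\coloneqq2N-1$, and let $x(M)$ have entries $m_i-\abs{c^{-1}(i)}/D$. The count proving \eqref{eq:sum} remains valid, with $\abs{c^{-1}(i)}$ in place of $nD$. Take $M$ minimising $\norm{x(M)}_\infty$.

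For each swap $s$, let $v_s\in\RR^k\times\RR^M$ consist of $d(s)$ followed by the indicator vector of the two edges that $s$ removes, so $\norm{v_s}_1\leq6$. Apply Lemma~\ref{lem:BF} with every $y_s$ equal to $1/D$, and let $H\coloneqq\{s:z_s=1\}$. By \eqref{eq:sum}, the first $k$ coordinates give
\[
    \norm[\Big]{x(M)+\sum_{s\in H}d(s)}_\infty\leq6.
\]
The other coordinates show that each edge of $M$ is removed by at most $(D-1)/D+6<7$ swaps of $H$. Each swap of $H$ therefore clashes with at most $10$ others in $H$.

Apply Lemma~\ref{lem:independent} to the graph of clashes between distinct members of $H$, and perform the swaps in the resulting set $I$. We obtain a perfect matching $M'$ with
\[
    x(M')=(1-\eps)x(M)+\eps\Bigl(x(M)+\sum_{s\in H}d(s)\Bigr)+\Bigl(\sum_{s\in I}d(s)-\eps\sum_{s\in H}d(s)\Bigr).
\]
Hence $\norm{x(M)}_\infty\leq\norm{x(M')}_\infty\leq(1-\eps)\norm{x(M)}_\infty+6\eps+4444$, which gives $\norm{x(M)}_\infty\leq6+29\cdot4444<2^{17}$.
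\end{proof}

\section{Conclusion and future work}
\label{sec:conclusion}

Theorem~\ref{thm:hollom} rests on two facts: the average swap moves $x(M)$ straight towards the origin, and a fixed fraction of that motion can be carried out by swaps which do not clash. The constant in Theorem~\ref{thm:constant} is unlikely to be close to the truth. For $K_{n,n}$, Aharoni et al.\ \cite{AABCKLZ} conjecture that an error below $2$ in every colour is attainable.

\begin{question}
What is the least constant that can replace $2^{17}$ in Theorem~\ref{thm:constant}?
\end{question}

It is also natural to ask whether most colours can be represented exactly. In the bipartite setting, Hogan, Scott, and Tsarev \cite{HST} give colour-balanced colourings in which every perfect matching has total deviation at least $\sqrt{k/2}$.

\begin{question}
Does every colour-balanced $c\colon E(K_{2nk})\to[k]$ admit a perfect matching $M$ with $f(M)=o(k)$, uniformly in $n$?
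\end{question}

\end{document}
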